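\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Radial trees with unbounded edges]{A short proof of singular spectrum for radial trees with unbounded edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer and Frank showed that the Laplacian on a radial metric tree has purely singular spectrum if the edge lengths are unbounded above and bounded away from zero. We give a short proof, based on a Taylor expansion of reflection coefficients. It uses neither Remling's Theorem nor inverse spectral theory, and it needs no lower bound on the edge lengths.
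\end{abstract}


\maketitle

\section{Introduction and main result}

The subject of this note is a theorem of Breuer and Frank \cite{BF}, according to which a radial metric tree with arbitrarily long edges has no absolutely continuous spectrum. Our aim is to derive it directly from textbook facts about bounded analytic functions.

Let $\Gamma$ be an infinite metric tree with root $O$. We assume that $\Gamma$ is radial: each vertex of generation $n$ lies at distance $t_n$ from $O$ and has $b_n$ forward neighbors. Here $0=t_0<t_1<\ldots$, $b_0=1$, and $b_n\geq 2$ for $n\geq 1$. The Laplacian $-\Delta$ is the self-adjoint operator in $L^2(\Gamma)$ with quadratic form $\int_\Gamma |u'|^2\,dx$. The form domain consists of the continuous, edgewise $H^1$ functions with $u,u'\in L^2(\Gamma)$ and $u(O)=0$. This amounts to a Dirichlet condition at $O$ and Kirchhoff conditions at the other vertices.

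\begin{theorem}\label{main}
If
\[
\limsup_{n\to\infty}\,(t_{n+1}-t_n)=\infty\,,
\]
then every spectral measure of $-\Delta$ is singular with respect to Lebesgue measure.
\end{theorem}

\begin{remark*}
This is \cite[Thm.~2]{BF} without the hypothesis $\inf_n(t_{n+1}-t_n)>0$ made there. As in \cite{BF}, the $b_n$ may be unbounded. The results of \cite{BF} on discrete trees and on singular continuous spectrum have separate proofs, which we do not revisit.
\end{remark*}

The link between sparseness and singular spectrum goes back to Pearson \cite{Pe}. For measures on the unit circle with sparse Verblunsky coefficients, Khrushchev \cite{Kh} proved singularity by studying Schur iterates. A general explanation is provided by Remling's Theorem \cite{Re1,Re2}, which rests on the value distribution theory of Breimesser and Pearson \cite{BP1,BP2} and says that right limits are reflectionless on the absolutely continuous spectrum. Breuer and Frank adapt this theory to the one-dimensional operators arising from $\Gamma$. They combine it with a Borg--Marchenko type uniqueness theorem, which they derive from Kre\u\i n's resolvent formula. Later results for other vertex conditions \cite{EL}, for trees of finite complexity \cite{ESS} and for antitrees \cite{BL} also depend on Remling's Theorem.

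We keep two ideas from this line of work. The first, due to Breimesser and Pearson, is that at real energies complex conjugation turns the recursion for the m-functions into one whose continuation to complex energies is contractive. Its version for Schur functions, due to Breuer, Ryckman and Zinchenko \cite[Sec.~2]{BRZ}, is the closest to ours. The second, used in this context by Remling, is to pass to a limit along a subsequence and appeal to boundary uniqueness.

The simplification comes from two steps, which we have not seen used for this purpose. The initial value of the conjugated recursion is not analytic in the energy. The usual remedy (see \cite{Re1,BRZ}) is to cut the spectrum into pieces on which this value is almost constant, and then to compare harmonic measures by means of the hyperbolic metric. We expand in powers of the initial value instead. The Taylor coefficients are analytic in the energy and are small after a long edge, so dominated convergence finishes the argument. Secondly, a one-line inequality at energy $-1$ takes the place of the resolvent formula and the uniqueness theorem. No limiting operator has to be constructed, and this is why short edges do no harm.

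Section~\ref{sec:reduction} recalls the passage from the tree to the half-line. Section~\ref{sec:reflection} introduces the reflection coefficients, and Section~\ref{sec:proof} contains the main argument.

\section{Reduction to the half-line}\label{sec:reduction}

Put $g(t):=b_0b_1\cdots b_n$ for $t_n<t<t_{n+1}$. For $n\geq 0$ let $A_n$ be the self-adjoint operator in $L^2((t_n,\infty),g\,dt)$ with quadratic form $\int_{t_n}^\infty|u'|^2g\,dt$, defined on the locally absolutely continuous $u$ in this space for which the integral is finite and $u(t_n)=0$. The following standard separation of variables is due to Naimark and Solomyak \cite{NS} and to Carlson \cite{Ca}. It requires no bounds on the edge lengths or the branching numbers.

\begin{proposition}[{\cite[Thm.~3.5]{So}}]\label{decomposition}
If $t_n\to\infty$, then $-\Delta$ is unitarily equivalent to the orthogonal sum of $A_0$ and of $b_0\cdots b_{n-1}(b_n-1)$ copies of $A_n$ for each $n\geq 1$.
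\end{proposition}

From now on $0=t_0<t_1<\ldots$ is any sequence tending to infinity, $b_0=1$, and the $b_n\geq 1$ are arbitrary real numbers. We write $A:=A_0$ and $\ell_n:=t_n-t_{n-1}$.

\begin{theorem}\label{halfline}
Suppose that $\ell_{n_j}\to\infty$ and $\inf_j b_{n_j}>1$ for some sequence $\{n_j\}$. Then $A$ has no absolutely continuous spectrum.
\end{theorem}

This implies Theorem~\ref{main}. Indeed, the hypothesis there forces $t_n\to\infty$. After a translation and a division of $g$ by a constant, each $A_n$ is an operator of the type $A$, with unbounded edge lengths and with branching numbers at least $2$. So none of the summands in Proposition~\ref{decomposition} has an absolutely continuous part.

\begin{remark*}
The unitary map $u\mapsto\sqrt g\,u$ transforms $A$ into the operator called $A^+$ in \cite{BF}. Hence Theorem~\ref{halfline} contains \cite[Thm.~6]{BF}.
\end{remark*}

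\section{The m-function and the reflection coefficients}\label{sec:reflection}

\subsection{The m-function}

The Sturm--Liouville expression $-g^{-1}(gu')'$ is regular at $0$. It is in the limit point case at infinity, since the solution $u\equiv1$ is not in $L^2(g\,dt)$. Thus $A\geq 0$ is its unique self-adjoint realization with $u(0)=0$, and classical Weyl theory \cite[Ch.~9]{Te} gives the following. For $z\in\C\setminus[0,\infty)$ there is a unique $\psi\in L^2(g\,dt)$, with $\psi$ and $g\psi'$ locally absolutely continuous, such that
\[
-(g\psi')'=zg\psi\,,\qquad \psi(0)=1\,.
\]
The function $m(z):=\psi'(0)$ is analytic, and $A$ is unitarily equivalent to multiplication by $E$ in $L^2([0,\infty),d\mu(E))$, where the absolutely continuous part of $\mu$ is
\begin{equation}\label{eq:density}
d\mu_{\rm ac}(E)=\pi^{-1}\im m(E+i0)\,dE\,.
\end{equation}

We write $z=k^2$ with $k\in\C^+=\{\im k>0\}$. If $\chi$ is smooth and supported in $[0,t_1)$, with $\chi(0)=1$, then $\psi-\chi$ lies in the domain of $A$, and so $\psi'\in L^2(g\,dt)$. Hence $g\psi'\overline\psi$ and its derivative $(|\psi'|^2-k^2|\psi|^2)g$ are both integrable, and therefore
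\begin{equation}\label{eq:green}
-(g\psi'\overline\psi)(t)=\int_t^\infty\left(|\psi'|^2-k^2|\psi|^2\right)g\,ds\,.
\end{equation}
Multiply by $i/k$ and take real parts. Since $\psi$ cannot vanish on an interval,
\begin{equation}\label{eq:positive}
\re\frac{(g\psi'\overline\psi)(t)}{ik}
=\im k\int_t^\infty\left(|k|^{-2}|\psi'|^2+|\psi|^2\right)g\,ds>0\,.
\end{equation}

\subsection{Reflection coefficients}

By \eqref{eq:positive}, $\psi$ has no zeros and $Y:=\psi'/(ik\psi)$ has positive real part, as do its one-sided limits at the points $t_n$. Consequently
\[
R(k;t):=\frac{Y-1}{Y+1}=\frac{\psi'-ik\psi}{\psi'+ik\psi}
\]
lies in the open unit disk $\D$. We set
\begin{equation}\label{eq:defr}
r_0(k):=R(k;0+)=\frac{m(k^2)-ik}{m(k^2)+ik}\,,
\qquad r_n(k):=R(k;t_n-)\quad(n\geq1)\,,
\end{equation}
and, for $n\geq 0$,
\[
\rho_n:=\frac{b_n-1}{b_n+1}\in[0,1)\,,\qquad
M_n(w):=\frac{w-\rho_n}{1-\rho_nw}\,.
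\]
Each $M_n$ is an automorphism of $\D$ which is continuous up to the boundary and commutes with complex conjugation. The first part of the next lemma is the familiar recursion for reflection by a layered medium, a variant of the Schur algorithm.

\begin{lemma}\label{reflection}
The functions $r_n:\C^+\to\D$ are analytic, and for $n\geq 1$,
\begin{equation}\label{eq:recursion}
e^{2ik\ell_n}\,r_n(k)=M_{n-1}\bigl(r_{n-1}(k)\bigr)\,.
\end{equation}
Moreover, $r_n(i)\geq\rho_n$.
\end{lemma}

\begin{proof}
Between consecutive vertices $(\psi'\pm ik\psi)'=\pm ik(\psi'\pm ik\psi)$, so $e^{2ikt}R(k;t)$ is constant there. Hence $e^{2ik\ell_n}r_n(k)=R(k;t_{n-1}+)$. At a vertex, the continuity of $\psi$ and $g\psi'$ gives $Y(t_n-)=b_nY(t_n+)$, which is the same as $R(k;t_n+)=M_n(r_n(k))$. The last identity also holds for $n=0$, since $\rho_0=0$. This proves \eqref{eq:recursion}. Analyticity follows by induction from that of $m$.

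Now let $k=i$, so that $Y=-\psi'/\psi$. Since $g$ is non-decreasing, \eqref{eq:green} gives, for $t$ other than a vertex,
\[
Y(t)|\psi(t)|^2=\frac1{g(t)}\int_t^\infty\left(|\psi'|^2+|\psi|^2\right)g\,ds
\geq\int_t^\infty2|\psi\psi'|\,ds\geq|\psi(t)|^2\,.
\]
Thus $Y\geq1$. It follows that $Y(t_n-)=b_nY(t_n+)\geq b_n$, that is, $r_n(i)\geq\rho_n$.
\end{proof}

\section{Proof of Theorem \ref{halfline}}\label{sec:proof}

\subsection{Schur functions}

A \emph{Schur function} is an analytic function $f$ on $\C^+$ with $|f|\leq1$. It has non-tangential boundary values $f(k)$ for a.e.\ $k\in\R$, and it is their Poisson integral. We need three classical facts (see \cite[Chs.~I and~II]{Ga}).
\begin{enumerate}
\item[(a)] Any sequence of Schur functions has a subsequence which converges pointwise on $\C^+$ to a Schur function.
\item[(b)] If $f\not\equiv0$, then $f(k)\neq0$ for a.e.\ $k\in\R$.
\item[(c)] If Schur functions $f_j$ converge to $f$ pointwise on $\C^+$, then $\int_\R f_jh\,dk\to\int_\R fh\,dk$ for every $h\in L^1(\R)$.
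\end{enumerate}
Here (a) is Montel's theorem and (b) is the boundary uniqueness theorem. For (c), note that any weak-$*$ limit point of the $f_j$ in $L^\infty(\R)$ has Poisson integral $f$, and so equals the boundary function of $f$.

\subsection{Expansion in the initial value}

For $\im k\geq0$ and $w\in\D$ define
\[
F_0(k,w):=w\,,\qquad
F_n(k,w):=e^{2ik\ell_n}M_{n-1}\bigl(F_{n-1}(k,w)\bigr)\quad(n\geq 1)\,.
\]
By induction, $F_n$ is jointly continuous, analytic in $w$, and analytic in $k\in\C^+$, and for $n\geq1$ it satisfies $|F_n(k,w)|<e^{-2\ell_n\im k}\leq1$. Write $F_n(k,w)=\sum_{p\geq0}c_{n,p}(k)w^p$. By Cauchy's formula, the coefficients $c_{n,p}$ are Schur functions, continuous up to $\R$, and
\begin{equation}\label{eq:cauchy}
|c_{n,p}(k)|\leq e^{-2\ell_n\im k}\,.
\end{equation}

The recursion \eqref{eq:recursion} remains valid for a.e.\ real $k$, and there its complex conjugate reads
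\[
\overline{r_n(k)}=e^{2ik\ell_n}M_{n-1}\bigl(\,\overline{r_{n-1}(k)}\,\bigr)\,.
\]
This is the recursion which defines $F_n$. Therefore, for a.e.\ $k\in\R$ with $|r_0(k)|<1$,
\begin{equation}\label{eq:series}
\overline{r_n(k)}=F_n\bigl(k,\overline{r_0(k)}\,\bigr)
=\sum_{p=0}^\infty c_{n,p}(k)\,\overline{r_0(k)}^{\,p}\,.
\end{equation}

\subsection{The limit along the long edges}

Let $\{n_j\}$ be as in Theorem~\ref{halfline}. By (a) we may assume that $r_{n_j}$ converges pointwise on $\C^+$ to a Schur function $r$. Lemma~\ref{reflection} gives $r(i)\geq\inf_j\rho_{n_j}>0$, so $r\neq0$ a.e.\ on $\R$ by (b).

We integrate \eqref{eq:series} against
\[
h(k):=\frac{1-|r_0(k)|}{1+k^2}\,r(k)\,.
\]
This function vanishes where $|r_0|=1$, and summing a geometric series shows that
\begin{equation}\label{eq:majorant}
\sum_{p=0}^\infty\int_\R|r_0|^p\,|h|\,dk\leq\int_\R\frac{dk}{1+k^2}<\infty\,.
\end{equation}
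Since $|c_{n,p}|\leq 1$, we may integrate term by term and obtain
\[
\int_\R\overline{r_{n_j}}\,h\,dk
=\sum_{p=0}^\infty\int_\R c_{n_j,p}\,\overline{r_0}^{\,p}\,h\,dk\,.
\]
Let $j\to\infty$. Because $\ell_{n_j}\to\infty$, \eqref{eq:cauchy} shows that $c_{n_j,p}\to0$ pointwise on $\C^+$ for each $p$. The function $\overline{r_0}^{\,p}h\in L^1(\R)$ does not depend on $j$, so each term on the right tends to zero by (c). By \eqref{eq:majorant} and dominated convergence, so does the sum. The left side tends to $\int_\R\overline r\,h\,dk$, again by (c). Hence
\[
\int_\R\frac{1-|r_0(k)|}{1+k^2}\,|r(k)|^2\,dk=0\,.
\]
As $r\neq0$ a.e., we conclude that $|r_0|=1$ a.e.\ on $\R$. By \eqref{eq:defr}, for a.e.\ $k>0$ the finite limit $m(k^2+i0)$ is then equidistant from $ik$ and $-ik$, that is, real. Thus $\mu_{\rm ac}=0$ by \eqref{eq:density}. This proves Theorem~\ref{halfline}, and with it Theorem~\ref{main}.
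\hfill$\Box$

\end{document}
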